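\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\O{\mathcal{O}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cP{\mathcal{P}}
\def\cF{\mathcal{F}}
\def\bk{\mathbf{k}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Cone{\operatorname{Cone}}
\def\coker{\operatorname{coker}}
\def\DGrB{\operatorname{DGrB}}
\def\CY{Calabi--Yau}
\def\LG{Landau--Ginzburg}
\def\done{\hfill$\square$\par\medskip}

\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{2cm}
\begin{center}
{\bfseries\huge The Lightest D-Branes\\[3mm] at the Gepner Point}\\[25mm]
{\bf Abstract}
\end{center}
We carry the \LG\ to \CY\ dictionary from topological D-branes to the
bottom of the BPS spectrum, for every smooth \CY\ hypersurface of
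dimension at least three in projective space. We prove a sharp nonlinear
bound on the size of a matrix factorization in terms of its mass at the
Gepner point, and we find the exact mass gap. On any smooth quintic
threefold the three lightest stable branes are, up to monodromy, the
lines, the points and the structure sheaf. On a sextic fourfold nothing
is lighter than a point. In higher dimensions the structure sheaf is
lightest, and we identify all stable branes lighter than a point with
stable representations of a quiver.
\end{titlepage}


\section{Introduction} \label{s:intro}

A topological B-type D-brane on a \CY\ hypersurface
$X=\{W=0\}\subset\P^{n-1}$ can be presented either as a complex of
sheaves or as a graded matrix factorization of $W$. Orlov \cite{Orlov}
proved that the two categories are equivalent, and Aspinwall \cite{Asp}
turned the proof into a working dictionary. On the quintic this
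dictionary gives $4\times4$ matrices for lines and conics, $8\times8$
matrices for points, and $16\times16$ matrices for the structure sheaf,
which is the simplest Recknagel--Schomerus brane \cite{RS}. The
factorizations for points and lines had been studied in \cite{AAD,BG}.

Two questions remain at the end of \cite{Asp}. One is what governs the
size of the matrices. In examples it grows quickly, and rational curves
appear to be smallest. The other is which entries in the dictionary are
stable, and so describe BPS branes, in the \LG\ phase.

Both questions have since been studied. Brown and Walker \cite{BW},
following related work of Pavlov, expressed the size as a sum of
dimensions of cohomology groups. For stability, Walcher's proposal
\cite{Wal} was recast by Toda \cite{Toda} as the existence of a
Bridgeland stability condition \cite{Bri} with a particular symmetry.
Aravena, Liu and Tevelev \cite{ALT} have now constructed this stability
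condition for every smooth hypersurface. Special cases are treated in
\cite{OAI,Wu}. It is also shown in \cite{ALT} that the stability
condition is geometric, and that the dimensions of Hom spaces from a
fixed object are bounded by a constant times the mass.

Toda also asked which matrix factorizations are semistable. The first
step is to find the lightest ones. Their mass is the BPS mass gap,
called the systole in \cite{Fan}. For cubic threefolds, where the charge
lattice has rank two, the special role of lines goes back to
\cite{BMMS}. In degree five, and in degrees above six, the central
charges are dense in $\C$, so charge quantization gives no lower bound.
As far as we know, the gap has not been determined even for the quintic.

In this paper we find the gap and classify all stable branes lighter
than a point. Let $d$ be the degree of $W$ and put
\begin{equation}
  \lambda = 2\sin(\pi/d).
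\end{equation}
In the \CY\ case $d=n$, a point has mass $\lambda^{n-1}$ and $\O_X$ has
mass $\lambda^n$. Our results for this case are listed in table
\ref{tab:res}. They hold for every smooth $X$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{center}
\begin{tabular}{|c|c|p{4cm}|p{5.2cm}|}
\hline
$d=n$ & gap & lightest branes & further classification\\ \hline\hline
$5$ & $\lambda^3$ & lines &
  then points, then $\O_X$, and nothing else of mass $\leq\lambda^5$\\ \hline
$6$ & $1$ & $\O_X$ and all linear subspaces of $X$ & \\ \hline
$\geq7$ & $\lambda^n$ & $\O_X$ &
  below the mass of a point, stable quiver representations\\ \hline
\end{tabular}
\end{center}
\caption{Stable branes at the Gepner point, up to shift and monodromy.}
\label{tab:res}
\end{table}

The two questions are linked by an inequality. If a brane has mass $m$
and its minimal matrices are $N\times N$, we show that
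\begin{equation}
  \frac{N}{2^{n-1}} \leq \left(\frac{m}{\lambda^n}\right)^{\gamma}
  \qquad\hbox{for all $\gamma\geq1$ such that $\lambda^\gamma\leq2$.}
  \label{eq:intro}
\end{equation}
At $\gamma=1$ this is a linear bound of the kind found in \cite{ALT},
with the optimal constant. The exact gap comes from the exponents
$\gamma>1$.

Our method is to restrict a brane to a hyperplane and follow its decay.
The central charges of the decay products form a path inside a fixed
triangle. Confining Harder--Narasimhan polygons to triangles is a
familiar technique, used for example in \cite{Ike,FL}. Here the triangle
has the same shape in every dimension, so the estimate can be iterated
without loss.

Section \ref{s:stab} reviews the stability condition and its behaviour
under restriction. In section \ref{s:size} we prove (\ref{eq:intro}) and
obtain the gap for $d\geq6$. The branes lighter than a point for
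$d\geq7$ are classified in section \ref{s:RS}, and the quintic is
treated in section \ref{s:quintic}. Section \ref{s:disc} describes what
is left open.


\section{Stability at the Gepner Point} \label{s:stab}

Let $B=\C[x_0,\ldots,x_{n-1}]$, with all variables of degree one. Let
$W\in B$ be homogeneous of degree $d\geq3$ with an isolated critical
point, and put $A=B/(W)$. We will argue by induction on $n$ with $d$
fixed, so we do not assume $d=n$. The inductions start at $n=0$, where
$B=\C$ and $W=0$.

\subsection{Matrix Factorizations}

We use the conventions of \cite{Asp}. An object $E$ of $\DGrB(W)$
consists of graded free $B$-modules $P_0,P_1$ of finite rank, a map
$p_1:P_1\to P_0$ of degree $0$, and a map $p_0:P_0\to P_1$ of degree
$d$, such that both composites equal $W$. Morphisms are taken up to
homotopy. The shift and the twist of the grading are related by
$E[2]=E(d)$. The category is Krull--Schmidt, so idempotents split. For
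$n\geq1$ it is equivalent to the graded singularity category of $A$
\cite{Orlov}, and every finitely generated graded $A$-module defines an
object.

Each object has a {\em reduced\/} representative, with no nonzero
constant entries, which is unique up to isomorphism. We write $r(E)$ for
the rank of $P_0\oplus P_1$ in this representative. Thus $r(E)=2N$ when
$n\geq1$. Equivalently, $r(E)$ is the dimension of the homology of $E$
at the origin, so $r$ is subadditive on distinguished triangles. For
$n=0$ every object is a direct sum of objects with $r=1$.

\subsection{Linear Branes} \label{ss:lin}

Suppose that $W=\sum_{a=1}^c l_ag_a$, where the $l_a$ are independent
linear forms. The Koszul factorization $K(l)$ is the exterior algebra
over $B$ on $e_1,\ldots,e_c$, with differential
\begin{equation}
  \sum_a \Bigl(l_a\frac{\partial}{\partial e_a}+g_ae_a\Bigr).
\end{equation}
Its basis element $e_I$ has degree $|I|-\lfloor|I|/2\rfloor d$, and
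$r(K(l))=2^c$. It is the factorization attached to the module $B/(l)$.
More precisely, projection to the coefficient of $e_\emptyset$ gives
\begin{equation}
  \Hom(E,K(l))\cong\Hom(E,B/(l))\quad\hbox{for all $E$,} \label{eq:rep}
\end{equation}
where $B/(l)$ is viewed as a factorization with zero odd part
\cite{Eis,Dyck}.

We call any $K(l)(j)[s]$ a {\em linear brane}. When $c=n$ we write $\bk$
for $K(l)$ and for the residue field, and we call $\bk(j)[s]$ an
{\em RS-brane}. For a Fermat polynomial these are the
Recknagel--Schomerus branes with all labels $L_i$ equal to zero.

When $d=n$, the dictionary \cite[sections 3 and 4.1]{Asp} sends $\bk$ to
$\O_X[n-2]$. For $c<n$ it sends $K(l)$ to the structure sheaf of the
linear subspace $\{l=0\}\subset X$. The twist $(1)$ is the monodromy
around the Gepner point.

\subsection{The Central Charge}

Let $a_i$ and $b_i$ be the degrees of the generators of $P_0$ and $P_1$.
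Following \cite{Wal,Toda}, and up to an overall sign, define
\begin{equation}
  h_E(t)=\sum_it^{a_i}-\sum_it^{b_i},\qquad
  Z(E)=h_E(\zeta),\qquad \zeta=e^{-2\pi i/d}.
\end{equation}
Then $Z(E(-1))=\zeta Z(E)$ and $Z(K(l))=(1-\zeta)^c$. Note that
\begin{equation}
  1-\zeta=\lambda e^{i\pi\epsilon},\qquad \epsilon=\frac12-\frac1d.
\end{equation}

By a {\em Gepner stability condition\/} we mean a Bridgeland stability
condition on $\DGrB(W)$ with central charge $Z$, whose categories
$\cP(\phi)$ of semistable objects have finite length and satisfy
\begin{equation}
  \cP(\phi)(1)=\cP(\phi+2/d).
\end{equation}
The result we take from \cite{ALT} is that {\em a Gepner stability
condition exists whenever $W$ defines a smooth projective hypersurface.}
We fix one. Our statements hold for any choice.

The {\em stable factors\/} of an object are the Jordan--H\"older factors
of its Harder--Narasimhan factors. The mass $m(E)$ is the sum of $|Z|$
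over the stable factors. For an interval $I$, the objects with all
phases in $I$ form a category $\cP(I)$ which is closed under extensions.

\subsection{Hyperplane Sections} \label{ss:hyp}

Let $n\geq1$ and let $x$ be a general linear form. Write $B=B'[x]$ and
$W=W'+xg$ with $W'\in B'$. By Bertini's theorem $W'$ again has an
isolated critical point. Setting $x=0$ defines a functor
$i^*:\DGrB(W)\to\DGrB(W')$. In the other direction, let $i_*G$ be the
tensor product of $G\otimes_{B'}B$ with the rank one factorization
$(x,g)$ of $xg$. Both functors preserve reduced objects, so
\begin{equation}
\begin{aligned}
  r(i^*E)&=r(E), &\qquad Z(i^*E)&=Z(E),\\
  r(i_*G)&=2r(G), &\qquad Z(i_*G)&=(1-\zeta)Z(G).
\end{aligned}
\end{equation}
In particular neither functor kills a nonzero object. Also, $i_*$ takes
linear branes to linear branes and RS-branes to RS-branes.

The surjection $i_*G\to G$ of factorizations of $B$-modules has
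contractible kernel. So does the surjection from the cone of
$x:E(-1)\to E$ onto $E/xE$. It follows that
$\Hom(E,i_*G)=\Hom(i^*E,G)$ and that there is a distinguished triangle
\begin{equation}
  E(-1)\xrightarrow{\ x\ }E\longrightarrow i_*i^*E\longrightarrow E(-1)[1].
  \label{eq:tri1}
\end{equation}
Put $T=(-1)[2]=(d-1)$ and $g_0=g|_{x=0}$. Setting $x=0$ in the
definition of $i_*G$ gives a second triangle
\begin{equation}
  i^*i_*G\longrightarrow G\xrightarrow{\ g_0\ }TG
  \longrightarrow i^*i_*G[1]. \label{eq:tri2}
\end{equation}

The next lemma is the restriction step of \cite{ALT,Wu}, and belongs to
the circle of ideas in \cite{Pol}. We include a proof because we need it
all the way down to $n=0$.

\begin{lemma} \label{l:res}
The categories $\cP'(\phi)=\{G: i_*G\in\cP(\phi+\epsilon)\}$ define a
Gepner stability condition on $\DGrB(W')$.
\end{lemma}

The partial derivatives of $W'$ act null-homotopically and generate an
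ideal of finite codimension. This has two consequences. For fixed $G$
and $H$ we have $\Hom(G,T^pH)=0$ when $|p|$ is large. Moreover there is
an integer $b$ such that $g_0^b$ acts as zero on every object.

Suppose that $i_*G\in\cP(\geq\phi)$ and $i_*H\in\cP(<\phi)$. Then
$\Hom(i^*i_*G,H)=0$, so by (\ref{eq:tri2}) any map $G\to H$ factors
through $TG$. Since $T$ raises phases by $2-2/d>1$, we may repeat this.
The map factors through every $T^pG$ and is therefore zero.

Now let $G$ be arbitrary, and take the triangle $E\to i_*G\to F$ with
$E\in\cP(\geq\phi)$ and $F\in\cP(<\phi)$. We must lift it to
$\DGrB(W')$. Put $G_1=\Cone(i^*E\to G)$. The octahedral axiom for
$E\to i_*i^*E\to i_*G$ gives a triangle
\[
  E(-1)[1]\longrightarrow F\longrightarrow i_*G_1\longrightarrow TE.
\]
The first map vanishes because of the phases, so
$i_*G_1\cong F\oplus TE$. Iterating, we obtain maps $G\to G_p$ with
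$i_*G_p\cong F\oplus T^pE$, such that $i_*G\to i_*G_p$ is an isomorphism
on the parts of phase less than $\phi$.

Since $g_0^b=0$, the object $G_p$ is a summand of
$Y=\Cone(g_0^b:G_p\to T^bG_p)[-1]$. By (\ref{eq:tri2}), $Y$ is an
iterated extension of the objects $T^ji^*F\oplus T^{j+p}i^*E$ for
$0\leq j<b$. When $p$ is large there is no $\Hom$ or $\Ext^1$, in either
direction, between the summands involving $F$ and those involving $E$.
Hence $Y=Y_-\oplus Y_+$, where $Y_-$ is built from the former, $Y_+$ is
built from the latter, and there are no maps between the two. The
summand $G_p$ splits accordingly as $H_-\oplus H_+$.

By (\ref{eq:tri1}), $i_*H_-$ has phases below $\phi+2b$ and $i_*H_+$ has
phases at least $\phi+p$. Taking $p\geq2b$ and comparing with
$F\oplus T^pE$, we get $i_*H_-\cong F$. Thus $G\to H_-$ lifts
$i_*G\to F$. Doing this at each phase of $i_*G$ produces a
Harder--Narasimhan filtration of $G$. The remaining properties are
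inherited through $i_*$. \done

\begin{lemma} \label{l:lin}
If $i^*E$ is semistable then so is $E$. Every linear brane is
semistable.
\end{lemma}

Write $C=i_*i^*$, and let $\phi^\pm$ denote the largest and smallest
phase of an object. Take the triangle $E_1\to E\to E_2$, where $E_1$ is
the Harder--Narasimhan factor of phase $\phi=\phi^+(E)$. By
(\ref{eq:tri1}), $CE_1$ has phases in $[\phi,\phi+2\epsilon]$, and its
central charge has phase $\phi+\epsilon$. Its first Harder--Narasimhan
factor $H$ therefore has phase at least $\phi+\epsilon$. The phases of
$CE_2[-1]$ are less than $\phi$, so the composite $H\to CE_1\to CE$ is
nonzero. This shows that $\phi^+(CE)\geq\phi^+(E)+\epsilon$. The same
argument with arrows reversed gives $\phi^-(CE)\leq\phi^-(E)+\epsilon$.
The first statement follows.

The second is clear for $n=0$, where all triangles split. For $n\geq1$
use induction. If $c=n$ then $K(l)$ is $i_*$ of an RS-brane. If $c<n$
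then $i^*K(l)$ is a linear brane for general $x$. \done

A linear brane of codimension $c$ thus has mass $\lambda^c$.


\section{Size and Mass} \label{s:size}

We can now state the inequality on which the rest of the paper depends.

\begin{theorem} \label{th:size}
Let $\gamma\geq1$ satisfy $\lambda^\gamma\leq2$. Then every nonzero
object $E$ of $\DGrB(W)$ satisfies
\begin{equation}
  \boxed{\ \frac{r(E)}{2^n}\leq\left(\frac{m(E)}{\lambda^n}\right)^{\gamma}.\ }
  \label{eq:main}
\end{equation}
If equality holds for some such $\gamma>1$, then $E$ is a stable linear
brane.
\end{theorem}

RS-branes attain equality for every $\gamma$. For $d\leq5$ we have
$\lambda>1$, and the largest allowed exponent is
$\gamma_d=\log2/\log\lambda$. At that exponent the theorem reads
\begin{equation}
  r(E)\leq m(E)^{\gamma_d}, \label{eq:small}
\end{equation}
with no dependence on $n$. Every linear brane attains equality in
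(\ref{eq:small}). So for $d\leq5$ all linear branes are stable.

\subsection{A Single Restriction} \label{ss:step}

Let $n\geq1$, and let $E$ be stable of phase $\phi$. Denote the stable
factors of $i^*E$ by $G_j$. By (\ref{eq:tri1}), the phase of each
$i_*G_j$ lies between that of $E$ and that of $E(-1)[1]$. These differ
by $1-2/d$, which lies strictly between $0$ and $1$. Hence $Z(i_*G_j)$
is a nonnegative combination of the two $\R$-linearly independent
numbers $Z(E)$ and $Z(E(-1)[1])=-\zeta Z(E)$. The $Z(i_*G_j)$ add up to
$(1-\zeta)Z(E)$, so
\begin{equation}
  Z(i_*G_j)=(u_j-\zeta v_j)Z(E),\qquad u_j,v_j\geq0,\qquad
  \sum_ju_j=\sum_jv_j=1. \label{eq:uv}
\end{equation}
Each factor is thus a point $(u_j,v_j)\neq(0,0)$ of the unit square. Put
\begin{equation}
  \ell_j=|u_j-\zeta v_j|=\frac{\lambda\,m(G_j)}{m(E)}.
\end{equation}

The function $|u-\zeta v|^\gamma$ is convex, and strictly convex if
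$\gamma>1$. A point of the square with $u\geq v$ is the convex
combination of $(1,0)$, $(1,1)$ and $(0,0)$ with weights $u-v$, $v$ and
$1-u$. The case $v\geq u$ is symmetric. Therefore
\begin{equation}
  \ell_j^\gamma\leq|u_j-v_j|+\lambda^\gamma\min(u_j,v_j). \label{eq:conv}
\end{equation}
For $\gamma>1$, equality holds only at the corners of the square. If
$\lambda^\gamma\leq2$, the right side is at most $u_j+v_j$, and
(\ref{eq:uv}) gives
\begin{equation}
  \sum_j\ell_j^\gamma\leq2. \label{eq:step}
\end{equation}
The case $\gamma=1$ of (\ref{eq:step}) is an instance of Ikeda's
triangle inequality for the mass \cite{Ike}.

The corners account for all our equality cases.

\begin{lemma} \label{l:corner}
Suppose that all the $G_j$ are linear branes and that some $(u_j,v_j)$
is a corner of the square. Then $E$ is a linear brane.
\end{lemma}

Suppose first that the corner is $(1,0)$ or $(0,1)$. By (\ref{eq:uv})
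all the other factors lie on the other axis. So the last
Harder--Narasimhan factor $G$ of $i^*E$ satisfies $i_*G\in\cP(\phi)$ and
$Z(i_*G)=Z(E)$. The map $i^*E\to G$ has a nonzero adjoint $E\to i_*G$.
This is injective in $\cP(\phi)$ because $E$ is stable, and it is an
isomorphism because the masses agree. It follows that $G$ is stable.
Hence $G$ is one of the $G_j$, and $E\cong i_*G$ is linear.

Suppose next that the corner is $(1,1)$. Then there is only one factor.
After a twist and a shift, $i^*E\cong K(l')$ for linear forms
$l'_1,\ldots,l'_c$ in $B'$. Take $E$ reduced, and lift the basis $e_I$
of $K(l')$ to a homogeneous basis of $E$. For odd $|I|\geq3$, the
coefficient of $e_\emptyset$ in $p_1e_I$ has degree at most $3-d\leq0$,
so it vanishes. For $|I|=1$ these coefficients are linear forms $l_a$
lifting the $l'_a$.

The identity $p_1p_0e_\emptyset=We_\emptyset$ now shows that $W\in(l)$.
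Projection to the coefficient of $e_\emptyset$ is a morphism
$E\to B/(l)$, and by (\ref{eq:rep}) it lifts to $f:E\to K(l)$. The
restriction $i^*f$ is compatible with the projections to $B'/(l')$, so
it is an isomorphism, again by (\ref{eq:rep}). Since $i^*$ kills no
nonzero object, $f$ is an isomorphism. \done

\subsection{The Induction}

We prove theorem \ref{th:size} by induction on $n$. The rank is
subadditive over stable factors, while
$\sum m_i^\gamma\leq(\sum m_i)^\gamma$. The latter inequality is strict
if $\gamma>1$ and there is more than one factor. So we may assume that
$E$ is stable.

For $n=0$, a stable object is a linear brane with $r=m=1$. For $n\geq1$,
lemma \ref{l:res} lets us apply the inductive hypothesis to the $G_j$.
We find
\begin{equation}
\begin{split}
  r(E)=r(i^*E)&\leq\sum_jr(G_j)
  \leq2^{n-1}\sum_j\left(\frac{m(G_j)}{\lambda^{n-1}}\right)^\gamma\\
  &=2^{n-1}\left(\frac{m(E)}{\lambda^n}\right)^\gamma\sum_j\ell_j^\gamma.
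\end{split}
\end{equation}
Now (\ref{eq:step}) gives (\ref{eq:main}). If equality holds with
$\gamma>1$, then each $G_j$ attains equality and so is linear, and each
$(u_j,v_j)$ is a corner. Lemma \ref{l:corner} completes the proof. \done

When $d=n$ the theorem can be read directly on $X$. If $E$ corresponds to
the complex $\cF$, then by \cite{BW}
\begin{equation}
  r(E)=\sum_{p,q}\dim H^q\bigl(X,\cF\otimes\Omega^p_{\P^{n-1}}(p)|_X\bigr).
\end{equation}
For a semistable brane, (\ref{eq:main}) bounds all of this cohomology in
terms of $|Z|$.

\subsection{The Mass Gap}

For $d\geq6$ we have $\lambda\leq1$, so every exponent $\gamma\geq1$ is
allowed.

\begin{theorem} \label{th:gap}
Let $d\geq6$. Every nonzero object has mass at least $\lambda^n$. The
objects of mass exactly $\lambda^n$ are stable. They are the linear
branes if $d=6$, and the RS-branes if $d\geq7$.
\end{theorem}

Since $r(E)\geq1$, the inequality follows from (\ref{eq:main}) on
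letting $\gamma\to\infty$. An object of mass $\lambda^n$ can then have
only one stable factor.

For any stable $E$ with $n\geq1$, (\ref{eq:conv}) with $\gamma=2$ gives
\begin{equation}
  \ell_j^2\leq\max(u_j,v_j)\leq1, \label{eq:le1}
\end{equation}
and $\ell_j=1$ is possible only at a corner. If $m(E)=\lambda^n$, the
bound $m(G_j)\geq\lambda^{n-1}$ says that $\ell_j\geq1$. So every $G_j$
sits at a corner and has mass $\lambda^{n-1}$. By induction on $n$ the
$G_j$ are linear, and by lemma \ref{l:corner} so is $E$. Finally, a
linear brane has mass $\lambda^c$. This always equals $\lambda^n$ if
$d=6$, and it does so only for $c=n$ if $d\geq7$. \done


\section{Bound States of RS-Branes} \label{s:RS}

Throughout this section $d\geq7$. An RS-brane is then lighter than a
point by a factor $\lambda\approx2\pi/d$. For large $d$ there is room
for many states in between, and we will find all of them.

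As in \cite{Asp}, a {\em torsion module\/} is a finite-dimensional
graded module. It is an iterated extension of the $\bk(-j)$, and
\begin{equation}
  Z(M)=Z(\bk)\sum_j(\dim M_j)\,\zeta^j.
\end{equation}
For modules in fewer than $d/2$ consecutive degrees, the phases of the
composition factors lie in an interval of length less than one. We
define the phase of such a module to be the phase of its central charge
in that interval. Call $M\neq0$ {\em slope-stable\/} if every nonzero
proper graded submodule has smaller phase than $M$.

These modules are representations of a linear quiver with $n$ arrows
between adjacent nodes, subject to the relations $x_ax_b=x_bx_a$. The
polynomial $W$ acts as zero for degree reasons. Slope-stability is
stability in the sense of King \cite{King}. Quiver descriptions of BPS
branes near orbifold and Gepner points were proposed in \cite{DFR,DD}.

\begin{theorem} \label{th:quiver}
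Let $d\geq7$. The stable objects of mass less than $\lambda^{n-1}$ are
exactly the shifts of the slope-stable torsion modules $M$ which lie in
fewer than $d/4$ consecutive degrees and satisfy
\begin{equation}
  \Bigl|\sum_j(\dim M_j)\,\zeta^j\Bigr|<\frac1\lambda.
\end{equation}
\end{theorem}

The idea of the proof is to remove RS-branes one at a time while keeping
track of their phases. We refer to $\pi$ times a phase as an {\em
angle}. Put $\psi=2\pi/d$ and $\mu(E)=m(E)/\lambda^n$. By theorem
\ref{th:gap}, $\mu(E)\geq1$ for $E\neq0$. Call $E$ {\em light\/} if
$\mu(E)<1/\lambda$. Since $\sin\psi=\lambda\cos(\psi/2)$, for
$1\leq\mu<1/\lambda$ we may define $\theta(\mu)$ by
\begin{equation}
  \sin\bigl(\theta(\mu)+\psi\bigr)=\mu\sin\psi,\qquad
  0\leq\theta(\mu)<\frac\pi2-\frac{3\psi}2. \label{eq:theta}
\end{equation}
The function $t\mapsto\theta(e^t)$ is convex and vanishes at $t=0$.
Hence
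\begin{equation}
  \theta(\mu_1)+\theta(\mu/\mu_1)\leq\theta(\mu)
  \qquad\hbox{for $1\leq\mu_1\leq\mu$.} \label{eq:super}
\end{equation}

\subsection{Removing an RS-Brane}

\begin{lemma} \label{l:map}
Let $E$ be light and stable. There is a nonzero map from $E$ to an
RS-brane whose angle exceeds that of $E$ by at most $\theta(\mu(E))$.
\end{lemma}

This is trivial for $n=0$, and we use induction. Let $G$ be a stable
quotient of the last Harder--Narasimhan factor of $i^*E$. Write
$\mu=\mu(E)$ and $\mu_1=m(G)/\lambda^{n-1}$. By theorem \ref{th:gap} and
(\ref{eq:le1}) we have $1\leq\mu_1\leq\mu$, so $G$ is light. In the
notation of (\ref{eq:uv}),
\[
  u-\zeta v=\frac{\mu_1}{\mu}e^{i\alpha},\qquad
  0\leq\alpha\leq\frac\pi2-\frac\psi2.
\]
The upper bound holds because $G$ has the lowest phase among the factors
and their total, $1-\zeta$, has argument $\pi/2-\psi/2$. Multiplying by
$e^{i\psi}$ and taking imaginary parts gives
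\[
  \sin(\alpha+\psi)=u\,\frac{\mu}{\mu_1}\sin\psi
  \leq\frac{\mu}{\mu_1}\sin\psi<\cos\frac\psi2.
\]
This excludes $|\alpha+\psi-\pi/2|\leq\psi/2$, and so
$\alpha\leq\theta(\mu/\mu_1)$.

By induction there is a nonzero map $G\to K'$ to an RS-brane which
raises the angle by at most $\theta(\mu_1)<\pi$. The cone of
$i^*E\to G$ has phases at least one more than that of $G$, so it has no
maps to $K'$. The composite $i^*E\to K'$ is therefore nonzero. Its
adjoint $E\to i_*K'$ raises the angle by at most $\alpha+\theta(\mu_1)$.
By (\ref{eq:super}) this is at most $\theta(\mu)$. \done

\begin{lemma} \label{l:filt}
A light stable object $E$ is an iterated extension of RS-branes whose
angles differ from that of $E$ by at most $\theta=\theta(\mu(E))$.
\end{lemma}

We use induction on $\lfloor\theta/\psi\rfloor$. Take the map $E\to K$
of lemma \ref{l:map}, and let $\delta\in[0,\theta]$ be the difference of
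the angles. Both objects are stable, so $E\cong K$ if $\delta=0$. Assume
$\delta>0$ and complete the map to a triangle $K[-1]\to F\to E\to K$.

Rescale $Z$ by a complex number so that $Z(E)=\mu$ and
$Z(K)=e^{i\delta}$. The stable factors $F_j$ of $F$ have phases between
those of $K[-1]$ and $E$. Thus $Z(F_j)=\mu_je^{-i\alpha_j}$ with
$\mu_j\geq1$ and $0\leq\alpha_j\leq\pi-\delta$, and
\begin{equation}
  \sum_j\mu_j\sin\alpha_j=\sin\delta,\qquad
  \sum_j\mu_j\cos\alpha_j=\mu-\cos\delta. \label{eq:parts}
\end{equation}
The first equation shows that either $\alpha_j\leq\delta$ or
$\alpha_j=\pi-\delta$.

Suppose that $\alpha_j=\pi-\delta$ for some $j$. Then $\mu_j=1$ and all
the other $\alpha$'s vanish. So the first Harder--Narasimhan factor of
$F$ has the same phase and mass as $E$. It has no maps to $K[-1]$, so
its map to $E$ is nonzero, and hence an isomorphism. The triangle then
splits and $E\to K$ is zero, a contradiction.

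So all $\alpha_j\leq\delta$, and every term in (\ref{eq:parts}) is
nonnegative. Using $\mu=\cos\theta+\sin\theta\cot\psi$, we get
\[
  \mu_j\leq|\mu-e^{i\delta}|\leq|\mu-e^{i\theta}|
  =\frac{\sin\theta}{\sin\psi}.
\]
Hence $F_j$ is light, and $\theta_j=\theta(\mu_j)$ satisfies
$\theta_j\leq\theta-\psi$. The inductive hypothesis applies to $F_j$.
Furthermore
\[
  \sin\alpha_j\leq\frac{\sin\theta}{\mu_j}
  =\frac{\sin\theta\,\sin\psi}{\sin(\theta_j+\psi)}
  \leq\sin(\theta-\theta_j),
\]
where the last step uses the identity
\[
  \sin(\theta_j+\psi)\sin(\theta-\theta_j)-\sin\theta\sin\psi
  =\sin\theta_j\,\sin(\theta-\theta_j-\psi).
\]
Thus $\alpha_j+\theta_j\leq\theta$, and the constituents of $F_j$ have
angles in the required range. \done

\subsection{Torsion Modules}

It remains to recognize these extensions as modules. By (\ref{eq:rep}),
the space $\Hom(\bk,\bk(j)[s])$ is $\bigwedge^a\C^n$ if
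\begin{equation}
  (j,s)=(-a-qd,\;a+2q),\qquad 0\leq a\leq n,\quad q\in\Z, \label{eq:kk}
\end{equation}
and is zero otherwise. Such a map raises the angle by $a(\pi-\psi)$.

The minimal $A$-free resolution of the residue field is the part of the
periodic Koszul factorization with $q\geq0$ \cite{Eis}. So the natural
map from the degree zero part of $\Ext^s_A(\bk,\bk(j))$ to
$\Hom(\bk,\bk(j)[s])$ is injective, and it misses exactly the terms with
$q<0$. If $s\leq1$, those terms have $j\geq d-3$. Now fix an interval of
degrees of length less than $d-3$. By the five lemma, for torsion
modules in these degrees the comparison map is bijective for $s\leq1$
and injective for $s=2$. {\em Such modules therefore form a full
subcategory of $\DGrB(W)$ which is closed under extensions.}

We now prove theorem \ref{th:quiver}. Let $E$ be light and stable. By
lemma \ref{l:filt} and (\ref{eq:theta}), the angles of any two of its
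constituents $K,K'$ differ by less than $\pi-3\psi$. A nonzero map
$K\to K'[1]$ thus raises the angle by more than $3\psi$ and less than
$2\pi-3\psi$, which forces $a=1$ in (\ref{eq:kk}). In particular there
are no extensions between constituents of the form $\bk(j)$ and those of
the form $\bk(j)[1]$. Since $E$ is indecomposable, only one form occurs.
The twists $j$ differ by less than $d/2-3$, so after a shift $E$ is a
torsion module $M$.

Every submodule and quotient of $M$ lies in $\cP(I)$, for one interval
$I$ of length less than one. Exact sequences of these modules are
therefore exact in a heart containing $\cP(I)$. Since $E$ is stable, $M$
is slope-stable.

Because $M$ is indecomposable, it is nonzero in exactly $w$ consecutive
degrees for some $w$. Measured from the angle of $M$, the corresponding
angles run in steps of $\psi$ from $-\beta_1+\psi/2\leq0$ to
$\beta_2-\psi/2\geq0$. Here $\beta_1+\beta_2=w\psi$, and
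$0<\beta_1,\beta_2<\pi/2$ by (\ref{eq:theta}). The sum of the cosines of
these angles is $(\sin\beta_1+\sin\beta_2)/\lambda$, and it is at most
$\mu(M)$. Hence
\[
  1>\lambda\mu(M)\geq\sin\beta_1+\sin\beta_2\geq\frac2\pi\,w\psi
  =\frac{4w}d.
\]
This proves one direction.

Conversely, let $M$ be as in the theorem. Its angles lie in an interval
of length less than $\pi/2-\psi$. The central charges of its stable
factors then make acute angles with each other, so each has modulus at
most $|Z(M)|$. All these factors are therefore light. Let $S$ be a
stable subobject of the first Harder--Narasimhan factor of $M$, and let
$f:S\to M$ be the resulting nonzero map.

By the first part, $S$ is a shift of a slope-stable module whose
constituents span an angle less than $\pi/2-\psi$. The two ranges of
angles overlap, since both contain the angle of $S$. So a nonzero map
from a constituent of $S$ to a constituent of $M$ must have $a=0$ in
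(\ref{eq:kk}). Such a map exists because $f\neq0$. It follows that $S$
is itself a module, and that $S$ and $M$ together lie in fewer than
$d/2$ consecutive degrees. As $d/2<d-3$, the map $f$ is a module
homomorphism. Slope-stability gives
\[
  \phi(S)\leq\phi(\operatorname{im}f)\leq\phi(M),
\]
with equality throughout only if $f$ is an isomorphism. But
$\phi(S)\geq\phi(M)$ by the choice of $S$. So $M\cong S$ is stable.
\done

The threshold in theorem \ref{th:quiver} cannot be raised. For $n\geq2$
a point of $X$ has mass $\lambda^{n-1}$, and its polynomial $h$ is
$(1-t)^{n-1}$ modulo $1-t^d$. Every object built from torsion modules
has $h$ in the ideal $\bigl((1-t)^n,1-t^d\bigr)$. Evaluating at a root
of unity of prime order dividing $d$ shows that the point is not such an
object.

The first example beyond $\bk$ is a cyclic module of length two. These
modules are parametrized by the whole ambient $\P^{n-1}$. They have
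$\mu=2\cos(\pi/d)$, so they are lighter than a point exactly when
$d>12$.


\section{The Quintic} \label{s:quintic}

Now let $d=5$. Then $\lambda=1.1755\ldots$ is greater than one, so the
order of the linear branes is reversed.

\begin{theorem} \label{th:quintic}
Let $X\subset\P^4$ be a smooth quintic. Up to shift and monodromy around
the Gepner point, the stable objects of mass at most $\lambda^5$ are
exactly the following:
\begin{equation}
\boxed{\
\begin{array}{llc}
  \O_L,\ \hbox{$L\subset X$ a line,} & m=\lambda^3, & 4\times4,\\
  \O_p,\ \hbox{$p\in X$ a point,}    & m=\lambda^4, & 8\times8,\\
  \O_X,                              & m=\lambda^5, & 16\times16.
\end{array}\ }
\end{equation}
\end{theorem}

Every quintic threefold contains a line, so the mass gap is always
$\lambda^3$. On a generic quintic there are exactly $5\times2875$
lightest objects up to shift. The conics also have $4\times4$ matrices,
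but they have $|Z|=\tau\lambda^3>\lambda^5$, where $\tau=(1+\sqrt5)/2$.

We will use the numerical values
\[
  \lambda^2=1.381\ldots,\quad\lambda^3=1.624\ldots,\quad
  \lambda^4=1.909\ldots,\quad\tau=1.618\ldots,
\]
the relation $|1-\zeta^2|=\tau\lambda$, and the fact that $1-\zeta$ is a
prime of $\Z[\zeta]$ associate to its complex conjugate.

\subsection{The Gap}

\begin{lemma} \label{l:div}
Let $d=5$, $0\leq\nu\leq3$ and $n\geq2\nu-1$. For every nonzero $E$, the
central charge $Z(E)$ is divisible by $(1-\zeta)^\nu$, and
$m(E)\geq\lambda^\nu$.
\end{lemma}

By (\ref{eq:small}), the bound on the mass follows once we know that
$r(E)\geq2^\nu$. The case $\nu=0$ is trivial. For $\nu=1$, both claims
hold because $P_0$ and $P_1$ have equal rank.

For $\nu\geq2$, note that $h_E(t)$ is $(1-t)^n$ times the Hilbert series
of $\coker p_1$. Filter this module by twists of the rings
$A/\mathfrak p$, with $\mathfrak p$ a homogeneous prime. A prime of
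codimension $c$ in $B$ contributes a multiple of $(1-t)^c$.

If $n\geq3$ then $W$ is irreducible, which rules out $N=1$. The only
contribution in codimension one is that of $A$ itself. It is $1-t^d$,
which vanishes at $\zeta$. This settles $\nu=2$.

If $n\geq5$ then $A$ is factorial, by Grothendieck's theorem
\cite[XI, 3.14]{SGA2}. The primes of codimension two in $B$ are then
principal in $A$, so their contributions are also multiples of $1-t^d$.
For reduced $E$, the cokernels of $p_0$ and $p_1$ are non-free maximal
Cohen--Macaulay $A$-modules whose ranks add up to $N$. Over a factorial
ring such a module cannot have rank one. Hence $N\geq4$. \done

\subsection{The First Three Levels}

We prove the following statement, which is suited to induction on
$n+\nu$.

\begin{lemma} \label{l:five}
Let $d=5$, $0\leq\nu\leq3$ and $n\leq2\nu$. Suppose that $E$ is stable,
that $Z(E)$ is divisible by $(1-\zeta)^\nu$, and that
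$m(E)\leq\lambda^{\nu+2}$. Then $E$ is a linear brane.
\end{lemma}

This is clear for $n=0$. So assume $n\geq1$, and hence $\nu\geq1$.

Suppose first that $n\leq2\nu-3$. Write $Z(E)=(1-\zeta)^\nu\beta$, and
let $\beta'$ be the image of $\beta$ under $\zeta\mapsto\zeta^2$.
Theorem \ref{th:size} with $\gamma=1$ gives
\[
  (\tau\lambda)^\nu|\beta'|=|h_E(\zeta^2)|\leq r(E)
  \leq(2/\lambda)^n\lambda^\nu|\beta|.
\]
The worst case is $n=\nu=3$, and we get
$|\beta'|^2\leq1.36\,|\beta|^2$. Also $|\beta|^2\leq\lambda^4<2$. So
$|\beta|^2$ and $|\beta'|^2$ differ by less than $\sqrt5$. They are
conjugate elements of $\Z[\tau]$, so their difference lies in
$\sqrt5\,\Z$ and must vanish. Thus $|\beta|^2$ is a positive integer
less than $2$, and $m(E)=\lambda^\nu$. The hypotheses now hold with
$\nu-1$ in place of $\nu$, and induction applies.

Suppose instead that $n\geq2\nu-2$. Restrict to a hyperplane as in
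section \ref{ss:step}. If $i^*E$ is stable, it is linear by induction
and sits at the corner $(1,1)$, so lemma \ref{l:corner} applies. We may
therefore assume that there are at least two factors $G_j$. Lemma
\ref{l:div} gives $m(G_j)\geq\lambda^{\nu-1}$, so
\begin{equation}
  \ell_j\geq\lambda^{-2}>0.72. \label{eq:72}
\end{equation}
Since $\sum\ell_j\leq2$, there are exactly two factors.

We claim that both have $\ell_j\leq1$. Suppose that $\ell_1>1$. By the
symmetry of $|u-\zeta v|$ in $u$ and $v$ we may assume $u_1\geq v_1$.
Then
\[
  1<\ell_1^2=u_1^2+v_1^2-\tau^{-1}u_1v_1\leq1+v_1(v_1-\tau^{-1}),
\]
so $u_1\geq v_1>\tau^{-1}$. Hence $u_2,v_2<1-\tau^{-1}$, and
(\ref{eq:conv}) with $\gamma=1$ gives
$\ell_2<\lambda(1-\tau^{-1})<0.45$. This contradicts (\ref{eq:72}).

It follows that $m(G_j)\leq m(E)/\lambda\leq\lambda^{\nu+1}$. By lemma
\ref{l:div}, each $G_j$ satisfies the hypotheses of the present lemma in
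$n-1$ variables, with $\nu-1$ if $n<2\nu$ and with $\nu$ if $n=2\nu$. So
both factors are linear branes. Label them so that their codimensions
satisfy $c_1\leq c_2$. Then
\begin{equation}
  Z(E)=\omega_1(1-\zeta)^{c_1}+\omega_2(1-\zeta)^{c_2},\qquad
  c_1\geq\nu-1,\qquad\lambda^{c_2+1}\leq m(E)\leq\lambda^{\nu+2},
  \label{eq:two}
\end{equation}
where $\omega_1$ and $\omega_2$ are tenth roots of unity.

If $c_1<c_2$, then $1-\zeta$ divides $Z(E)$ exactly $c_1$ times, so
$c_1\geq\nu$. Now (\ref{eq:two}) forces $c_1=\nu$, $c_2=\nu+1$ and
$m(E)=\lambda^{\nu+2}$. But the last equation implies that $1-\zeta$
divides $Z(E)$ exactly $\nu+2$ times. This is a contradiction.

So $c_1=c_2=c$, and $m(E)=\lambda^c|1+\omega|$ for a tenth root of unity
$\omega$. The possible values of $|1+\omega|$ are
\[
  0,\quad\tau^{-1},\quad\lambda,\quad\tau,\quad\tau\lambda,\quad2.
\]
By (\ref{eq:two}) the value lies between $\lambda$ and $\lambda^3$, so
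it is $\lambda$ or $\tau$. If it is $\tau$, then $1+\omega$ is a unit
and $c\geq\nu$. This gives $m(E)\geq\tau\lambda^\nu>\lambda^{\nu+2}$,
which is excluded. Therefore $m(E)=\lambda^{c+1}$ and $\ell_1=\ell_2=1$.
Equality holds in (\ref{eq:step}) with $\gamma=2$, so both factors sit
at corners. By lemma \ref{l:corner}, $E$ is linear. \done

To prove theorem \ref{th:quintic}, take $n=5$ and $\nu=3$. Lemmas
\ref{l:div} and \ref{l:five} show that a stable object of mass at most
$\lambda^5$ is a linear brane of codimension $3$, $4$ or $5$.
Conversely these branes are stable, as noted after (\ref{eq:small}).
Section \ref{ss:lin} identifies them with the sheaves in the theorem.
\done


\section{Discussion} \label{s:disc}

The examples for which the dictionary of \cite{Asp} is easiest to
compute are lines, points and torsion modules. We have shown that they
also make up the bottom of the stable spectrum at the Gepner point.
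Which of them is lightest depends only on whether $2\sin(\pi/d)$ is
greater than, equal to, or less than one. The quintic is the only \CY\
hypersurface of dimension at least three in ordinary projective space
for which a curve is lighter than the structure sheaf.

Our theorems concern the stability condition of \cite{Toda,ALT}. Reading
them as statements about string theory requires the usual identification
of stable objects with BPS branes, which we have not tried to justify.

Theorem \ref{th:size} bounds the size of a factorization from above. It
does not address the lower bound $r\geq2^{\lceil n/2\rceil}$ conjectured
by Buchweitz, Greuel and Schreyer \cite{BGS}. By (\ref{eq:small}), that
conjecture would give $m\geq\lambda^{\lceil n/2\rceil}$ for quintics of
any dimension. We have proved this inequality only for $n\leq6$.

We have also not treated the weighted projective spaces considered in
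\cite{Asp}. A variable of degree $d_i$ would replace $\lambda$ by
$2\sin(\pi d_i/d)$ in section \ref{ss:step}. However, setting such a
variable to zero need not leave an isolated critical point, and lemma
\ref{l:res} uses this property.


\end{document}
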